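\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\E}{\operatorname{E}}
\newcommand{\TopS}{\Sigma_\mathrm{top}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}

\title{Co-abelian subgroups of locally compact groups:\\a proof by flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

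\begin{document}
\maketitle

\begin{abstract}
Bux, Hartmann and Quintanilha proved that a closed normal subgroup~$N$ of a locally compact Hausdorff group~$G$ is of type~$\mathrm C_n$ if $G/N$ is abelian and $\TopS^n(G)$ contains every character vanishing on~$N$. We give a short proof from the definitions. One construction on a Rips complex provides a flow for each direction in~$G/N$. Running finitely many of these flows in succession, for times prescribed by a partition of unity, contracts disks towards~$N$. The argument does not use the openness theorem for~$\TopS^n(G)$, which we obtain from the same construction.
\end{abstract}

\tableofcontents

\section{Introduction}

A normal subgroup of a finitely generated group need not be finitely generated, even when the quotient is abelian. The $\Sigma$-sets of Bieri, Neumann, Renz and Strebel \cite{BS80,BNS87,BR88,Ren88} explain this failure and its higher-dimensional analogues. In a group~$G$ of type~$\mathrm F_n$, a normal subgroup with abelian quotient inherits type~$\mathrm F_n$ exactly when the characters that kill it all belong to~$\Sigma^n(G)$ \cite[Satz~C]{Ren88}. Geometrically, $G$~is mapped to a euclidean space, and connectivity over every half-space is converted into connectivity over a ball.

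For locally compact groups, the place of~$\mathrm F_n$ is taken by property~$\mathrm C_n$ of Abels and Tiemeyer \cite{AT97}. Following work of Kochloukova in dimensions $1$~and~$2$ \cite{Ko04}, Bux, Hartmann and Quintanilha defined sets~$\TopS^n(G)$ for all~$n$ and extended Renz's theorem to them \cite{BHQa}. They treat the homological analogue in \cite{BHQb}. The purpose of this article is to simplify the proof of the homotopical theorem.

\subsection{Main results}

The statement in question is \cite[Theorem~11.1]{BHQa}. It appears below as Theorem~\ref{thm:coabelian}, and the definitions are recalled in Section~\ref{sec:sigma}.

\begin{mainthm}[Co-abelian subgroups]\label{thm:A}
Let $G$ be a locally compact Hausdorff group, let $N$ be a closed normal subgroup with $G/N$ abelian, and let $n\in\NN$. If every character of~$G$ that vanishes on~$N$ lies in $\TopS^n(G)$, then $N$ is of type~$\mathrm C_n$.
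\end{mainthm}

One has to fill spheres in~$N$ by disks that stay uniformly close to~$N$. The proof in \cite{BHQa}, the only one we know in this generality, does so in three stages. First, an induction over skeleta gives equivariant maps that raise a character \cite[Proposition~10.3]{BHQa}. Next, these maps are used to prove a uniform version of openness, which provides one scale at which spheres can be filled in all the relevant half-spaces \cite[Corollary~10.8]{BHQa}. With that scale available, a second and longer induction builds a map that moves simplices towards~$N$, each in its own direction \cite[Proposition~11.5]{BHQa}. Both inductions involve iterated subdivisions of simplicial sets and compactness arguments in spaces of simplicial maps.

We keep a weak form of the first stage and remove the other two. A self-map~$\varphi$ of a skeleton of a Rips complex defines a flow, which joins the points $x,\varphi(x),\varphi^2(x),\dots$ by line segments. If $\varphi$ moves points a bounded distance, the entire flow takes place at one larger scale. We may therefore let each point of a disk flow for as long as we like, and then return to the original scale with an error that \emph{does not depend on the time elapsed}. We do this for finitely many directions, one after another, with times proportional to the distance from~$N$. The gain is linear and the error is constant, so a disk of radius~$R$ around~$N$ is replaced by one of radius at most
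\[\kappa R+\Lambda,\qquad \kappa<1.\]
Iterating proves the theorem. The flows for different directions need not be compatible, nor even be defined at the same scale. They need not be equivariant either, and so the first stage can be carried out by rounding to finite sets, with no spaces of maps.

The same tools give the openness theorem \cite[Theorem~10.1]{BHQa}, which is Theorem~\ref{thm:openness} below. Characters carry the compact-open topology.

\begin{mainthm}[Openness]\label{thm:B}
For a locally compact Hausdorff group~$G$ of type~$\mathrm C_n$, the set $\TopS^n(G)$ is a cone at~$0$ whose nonzero elements form an open set of characters.
\end{mainthm}

Several ingredients come from earlier work. Maps that raise a character are due to Bieri and Renz \cite{BR88,Ren88}. Our Proposition~\ref{prop:scale} and Corollary~\ref{cor:raising} are non-equivariant versions of \cite[Proposition~10.3]{BHQa}, proved by an induction of the kind used by Alonso \cite{Alo94}. The deduction of Theorem~\ref{thm:B} follows Renz and \cite[Sections 9 and~10]{BHQa}. The description of~$\TopS^n$ by Rips complexes, and the observation that $G$~has bounded geometry, can be found in \cite{BHQb}. Using compactness of the sphere of directions to decrease a euclidean norm goes back to Bieri and Strebel \cite{BS80}, and Bieri and Geoghegan developed that idea for CAT(0) spaces \cite{BG03}. Closest to our flows are the homotopies of Farber, Geoghegan and Sch\"utz on covers of finite complexes, which are iterated without loss of control and run for a time depending on the point \cite[Section~1]{FGS10}. Our contribution is the way the flows are combined in Proposition~\ref{prop:contraction}.

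\subsection{Structure of the article}

Section~\ref{sec:prelim} translates the definitions into the language of Rips complexes and introduces flows. Section~\ref{sec:scale} constructs the maps from which the flows are made. In Section~\ref{sec:openness} we use one flow to prove Theorem~\ref{thm:B}. Section~\ref{sec:coabelian}, which is independent of Section~\ref{sec:openness}, proves Theorem~\ref{thm:A}.

We quote no result about $\Sigma$-sets or compactness properties. Beyond textbook topology, the only input is the structure theorem for compactly generated locally compact abelian groups.

\section{Preliminaries -- Rips complexes}\label{sec:prelim}

Throughout, $G$ is a locally compact Hausdorff group and $\NN=\{0,1,\dots\}$. For $n=0$, every group is of type~$\mathrm C_n$ and every character lies in~$\TopS^n$, so both theorems are trivial. We fix $n\ge1$.

\subsection{The $\Sigma$-sets}\label{sec:sigma}

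A directed family of nested spaces $(Y_\alpha)$ is \textbf{essentially $(n-1)$-connected} if, for a chosen basepoint, each stage containing it maps trivially on $\pi_0,\dots,\pi_{n-1}$ to some later stage. Call an inclusion $Y\into Y'$ \textbf{$\pi_{<n}$-trivial} if every map $\Sph^k\to Y$ with $0\le k<n$ extends to a map $\DD^{k+1}\to Y'$. Essential $(n-1)$-connectedness is equivalent to each stage including $\pi_{<n}$-trivially into a later one. (To dispose of the basepoint, first pass to a stage in which the given one lies in the component of the basepoint.) Two families are \textbf{cofinal} if each stage of either is contained in a stage of the other. In that case, one is essentially $(n-1)$-connected if and only if the other is.

A \textbf{character} is a continuous homomorphism $\chi\colon G\to\RR$, and we write $G_\chi:=\{g\in G\mid\chi(g)\ge0\}$. For a set~$C$, let $\E C$ be the simplicial set whose $k$-simplices are the tuples in~$C^{k+1}$, with faces and degeneracies omitting and repeating entries.

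\begin{dfn}[{\cite{AT97}, \cite[Section~3.1]{BHQa}}]
A character~$\chi$ belongs to $\TopS^n(G)$ if the realizations of the simplicial sets
\[G_\chi\cdot\E C=\bigcup_{g\in G_\chi}\E(gC),\qquad C\subseteq G\text{ compact},\]
form an essentially $(n-1)$-connected family. The group $G$ is of \textbf{type~$\mathrm C_n$} if $0\in\TopS^n(G)$.
\end{dfn}

We prefer simplicial complexes, which we identify with their realizations in the weak topology. A point is then a convex combination $x=\sum x_vv$ of vertices, whose \textbf{support} $\supp x:=\{v\mid x_v>0\}$ is a simplex. A compact subset involves only finitely many vertices. Hence a convex combination, with continuous coefficients, of finitely many maps on a compact space is a continuous map into any complex that contains its values.

We use the two approximation theorems in the following form \cite[Sections 7.6 and~3.4]{Spa66}.
\begin{itemize}
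\item \emph{Cellular approximation.} A map of CW complexes that is cellular on a subcomplex is homotopic, relative to that subcomplex, to a cellular map.
\item \emph{Simplicial approximation.} For each map~$\nu$ from a disk to a simplicial complex there is a map~$\nu'$, simplicial on some triangulation of the disk, with $\supp\nu'(y)\subseteq\supp\nu(y)$ for all~$y$.
\end{itemize}

For a simplicial complex~$L$, let $L^\sharp$ be the union of the simplicial sets~$\E\sigma$ over all simplices~$\sigma$ of~$L$. The next fact is well known; see for instance \cite{AC}.

\begin{lem}[Tuples and subsets]\label{lem:tuples}
The map $|L^\sharp|\to L$ that sends each tuple affinely onto the simplex spanned by its entries is a weak homotopy equivalence, natural in~$L$.
\end{lem}
\begin{proof}
By compactness of spheres and disks we may assume that $L$~is finite, and we induct on the number of simplices. The empty case is trivial. If $L$ consists of a simplex~$\sigma$ and its faces, both spaces are contractible, because the identity of~$\E\sigma$ is simplicially homotopic to a constant map. Any other~$L$ is a union of two proper subcomplexes. The operation~$\sharp$ respects unions and intersections, so we conclude by the gluing theorem \cite[7.5.7]{Bro06}: a map between unions of two CW subcomplexes is a homotopy equivalence if it restricts to homotopy equivalences on both pieces and on their intersection.
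\end{proof}

In the definition of~$\TopS^n(G)$ we may therefore replace $G_\chi\cdot\E C$ by the simplicial complex~$L_\chi(C)$ whose simplices are the nonempty finite subsets of the sets~$gC$, for $g\in G_\chi$.

\subsection{Metric filtrations}

\emph{From now on, $G$ is of type~$\mathrm C_n$.} Both theorems assume this, the first one because the zero character vanishes on~$N$.

For some compact~$C$, the set $L_0(\{1\})=G$ lies in one component of~$L_0(C)$, so $C^{-1}C$ generates~$G$. We can thus fix a compact symmetric neighborhood~$S$ of~$1$ that generates~$G$. Let $d$ be the associated left-invariant word metric, and let $B_r:=S^r$ be the ball of radius $r\in\NN$ about~$1$. Each~$B_r$ is compact and lies in the interior of~$B_{r+1}$. The interiors of the balls therefore exhaust~$G$, and every compact set lies in a ball.

For $A\subseteq G$ and $r\in\NN$, the \textbf{Rips complex}~$P_r(A)$ at \textbf{scale}~$r$ has as simplices the nonempty finite subsets of~$A$ of diameter at most~$r$. We abbreviate $P_r:=P_r(G)$, and for a character~$\chi$ we put
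\[Y^\chi_r:=P_r(\{g\in G\mid\chi(g)\ge-r\}).\]

\begin{lem}[$\TopS^n$ via Rips complexes]\label{lem:rips}
A character~$\chi$ lies in~$\TopS^n(G)$ if and only if $(Y_r^\chi)_{r\in\NN}$ is essentially $(n-1)$-connected. A closed subgroup $N\le G$ is of type~$\mathrm C_n$ if and only if $(P_r(N))_{r\in\NN}$ is essentially $(n-1)$-connected.
\end{lem}
\begin{proof}
We check that these families are cofinal with the defining ones. If $\diam C\le r$ and $\chi\ge-r$ on~$C$, then $L_\chi(C)\subseteq Y^\chi_r$. Conversely, given~$r$, choose $t\in G$ with $\chi(t)\ge r$, or take $t=1$ if $\chi=0$. A simplex of~$Y_r^\chi$ with a vertex~$g$ lies in $gB_r=(gt)(t^{-1}B_r)$, and $gt\in G_\chi$. Thus $Y_r^\chi\subseteq L_\chi(t^{-1}B_r)$.

Likewise, compact subsets of~$N$ have finite diameter, and a simplex of~$P_r(N)$ with a vertex~$g$ lies in the $g$-translate of the compact set $B_r\cap N$.
\end{proof}

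\subsection{Bounded maps and their flows}

\begin{dfn}
A continuous map~$f$ between subcomplexes of Rips complexes of~$G$ has \textbf{displacement at most~$b$}, where $b\in\NN$, if $\supp x\cup\supp f(x)$ has diameter at most~$b$ for all~$x$. We call~$f$ \textbf{bounded} if such a~$b$ exists.
\end{dfn}

In this situation the segment from~$x$ to~$f(x)$ lies in~$P_b$. Composites of bounded maps are bounded. A function $A\to A'$ between subsets of~$G$ that moves each point by at most~$e$ induces a simplicial map $P_r(A)\to P_{r+2e}(A')$, of displacement at most $r+2e$.

We extend each continuous homomorphism $p\colon G\to\RR^m$, and in particular each character, affinely over simplices. Write $\|p\|_b:=\max_{g\in B_b}\|p(g)\|$. Since $p(x')-p(x)=\sum_{g,h}x_gx'_h\,p(g^{-1}h)$, we have
\begin{equation}\label{eq:close}
\diam(\supp x\cup\supp x')\le b\quad\implies\quad\|p(x')-p(x)\|\le\|p\|_b.
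\end{equation}

\begin{dfn}
Let $\varphi$ be a bounded self-map of the $n$-skeleton~$P_K^{(n)}$. Its \textbf{flow} interpolates linearly between its iterates:
\[\varphi^t(x):=(j+1-t)\,\varphi^j(x)+(t-j)\,\varphi^{j+1}(x)\qquad(j\in\NN,\ j\le t\le j+1).\]
\end{dfn}

\begin{lem}[Flows]\label{lem:flow}
Let $\varphi\colon P_K^{(n)}\to P_K^{(n)}$ have displacement at most~$b$.
\begin{enumerate}
\item If $D$ is compact and $\mu\colon D\to P_K^{(n)}$ and $\tau\colon D\to\RR_{\ge0}$ are continuous, then $y\mapsto\varphi^{\tau(y)}(\mu(y))$ is a continuous map $D\to P_b$.
\item Let $p\colon G\to\RR^m$ be a continuous homomorphism and $Z\subseteq\RR^m$ a convex set. If $p(\varphi(x))-p(x)\in Z$ for all~$x$, then $p(\varphi^t(x))-p(x)\in tZ$ for all~$x$ and all $t\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each value lies on a segment from some~$x$ to~$\varphi(x)$, hence in~$P_b$. The map equals $\sum_j\max\{0,1-|\tau-j|\}\,(\varphi^j\circ\mu)$, and this sum is finite because $\tau$~is bounded.

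(2) For $j\le t\le j+1$, the difference has the form $z_0+\dots+z_{j-1}+(t-j)z_j$ with all $z_i\in Z$. The coefficients are non-negative and add up to~$t$.
\end{proof}

\section{Lowering the scale and raising a character}\label{sec:scale}

In this section we fix one character $\chi\in\TopS^n(G)$, possibly zero. We write $Y_r:=Y_r^\chi$, and we let $Y_{r,\rho}$ be the subcomplex of~$Y_r$ spanned by its vertices in~$B_\rho$. The first lemma says that spheres of bounded size bound disks of bounded size, at a scale independent of the size.

\begin{lem}[Disks of bounded size]\label{lem:size}
For every $r\in\NN$ there is $r'\ge r$ with the following property. For every $\rho\in\NN$ there is $\rho'\ge\rho$ such that $Y_{r,\rho}\into Y_{r',\rho'}$ is $\pi_{<n}$-trivial.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rips}, we can choose $r+2=s_0\le s_1\le\dots\le s_n=:r'$ such that each $Y_{s_k}\into Y_{s_{k+1}}$ is $\pi_{<n}$-trivial. The inclusion of $W:=Y_{r+2}^{(n-1)}$ extends to a map~$h$ from the cone on~$W$ to~$Y_{r'}$. To construct~$h$, send the apex to~$1$. Then, for $k=0,\dots,n-1$, the boundary of the cone on each $k$-simplex is a $k$-sphere already mapped to~$Y_{s_k}$, and we extend over that cone with values in~$Y_{s_{k+1}}$.

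Now let $\rho$ be given. The vertex set~$A$ of~$Y_{r,\rho}$ is compact in~$G$, so $A\subseteq FS$ for some finite $F\subseteq A$. Choose $f\colon A\to F$ moving each point by at most~$1$. The subcomplex $W_F:=P_{r+2}(F)^{(n-1)}$ of~$W$ is finite. Hence $h$ maps the cone on~$W_F$ into $Y_{r',\rho'}$ for some $\rho'\ge\rho$.

Let $\eta\colon\Sph^k\to Y_{r,\rho}=P_r(A)$, with $k<n$. Within $P_{r+2}(A)\subseteq Y_{r',\rho'}$, the map~$\eta$ is homotopic along segments to~$f\circ\eta$, and then by cellular approximation to a map into~$W_F$. The latter is contracted by~$h$ in~$Y_{r',\rho'}$.
\end{proof}

\begin{prop}[Lowering the scale]\label{prop:scale}
For every $r\in\NN$ there is $K\ge r$ with the following property. For every $s\ge r$ there is a bounded cellular map $\theta\colon P_s^{(n)}\to P_K^{(n)}$ that is the identity on~$P_r^{(n)}$ and satisfies
\[\chi(\theta(x))\ge\min\chi(\supp x)-K\qquad\text{for all }x.\]
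\end{prop}
\begin{proof}
In the notation of Lemma~\ref{lem:size}, put $r_0:=r$, $r_{k+1}:=r_k'$ and $K:=r_n$. Given~$s$, put $\rho_0:=s$, and use that lemma to choose $\rho_{k+1}\ge\rho_k+s$ such that
\[Y_{r_k,\,\rho_k+s}\into Y_{r_{k+1},\,\rho_{k+1}}\]
is $\pi_{<n}$-trivial. In each simplex~$\sigma$ of~$P_s^{(n)}$, pick a vertex~$g_\sigma$ with the least value of~$\chi$. We define a cellular map~$\theta$ by induction over skeleta so that
\begin{equation}\label{eq:carrier}
\theta(\sigma)\subseteq g_\sigma\cdot Y_{r_k,\rho_k}\qquad\text{for every closed $k$-simplex }\sigma.
\end{equation}

On the simplices of~$P_r^{(n)}$, which include all vertices, we take the identity. This satisfies~\eqref{eq:carrier} because $r\le r_k$ and $r\le\rho_k$. Let $\sigma$ be any other simplex, of dimension $k+1\le n$. For each $k$-face~$\tau$ of~$\sigma$ we have $g_\sigma^{-1}g_\tau\in B_s\cap G_\chi$, and so
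\[\theta(\tau)\subseteq g_\tau\cdot Y_{r_k,\rho_k}\subseteq g_\sigma\cdot Y_{r_k,\,\rho_k+s}.\]
Thus $\theta|_{\partial\sigma}$ extends to a map $\sigma\to g_\sigma\cdot Y_{r_{k+1},\rho_{k+1}}$, which we may take to be cellular. This completes the induction.

If $x$ has support~$\sigma$, then \eqref{eq:carrier} gives $\chi(\theta(x))\ge\chi(g_\sigma)-K$. It also shows that $\supp x\cup\supp\theta(x)\subseteq g_\sigma B_{\rho_n}$, so $\theta$~is bounded.
\end{proof}

The loss~$K$ in the value of~$\chi$ does not depend on~$s$, so a long translation makes up for it.

\begin{cor}[Raising the character]\label{cor:raising}
Suppose $\chi\ne0$. For every $r\in\NN$ there are $K\ge r$ and a bounded map $\varphi\colon P_K^{(n)}\to P_K^{(n)}$ with $\chi(\varphi(x))\ge\chi(x)+2$ for all~$x$.
\end{cor}
\begin{proof}
Take $K$ from Proposition~\ref{prop:scale}, and then $t\in G$ with $\chi(t)\ge\|\chi\|_K+K+2$. Right multiplication by~$t$ moves each point of~$G$ by $d(1,t)$. It therefore induces a bounded map $x\mapsto xt$ from~$P_K^{(n)}$ to~$P_s^{(n)}$, where $s:=K+2d(1,t)$. Let $\theta$ be the map provided for this~$s$, and put $\varphi(x):=\theta(xt)$. By~\eqref{eq:close},
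\[\chi(\varphi(x))\ge\min\chi(\supp x)+\chi(t)-K\ge\chi(x)-\|\chi\|_K+\chi(t)-K\ge\chi(x)+2.\qedhere\]
\end{proof}

\section{Openness}\label{sec:openness}

Our first application needs only one flow. Recall that $G$ is of type~$\mathrm C_n$.

\begin{thm}[Openness]\label{thm:openness}
The set $\TopS^n(G)$ is a cone at~$0$, and $\TopS^n(G)\setminus\{0\}$ is open in the space of characters.
\end{thm}
\begin{proof}
The first assertion holds because $0\in\TopS^n(G)$ and $G_{\lambda\chi}=G_\chi$ for $\lambda>0$.

Let $\chi\in\TopS^n(G)\setminus\{0\}$. Let $K_0$ be the scale given by Proposition~\ref{prop:scale} for the zero character and $r=0$. By Lemma~\ref{lem:rips}, the inclusion $P_{K_0}\into P_K$ is $\pi_{<n}$-trivial for all large~$K$. Corollary~\ref{cor:raising} provides one such~$K$ and a self-map~$\varphi$ of~$P_K^{(n)}$ that raises~$\chi$ by at least~$2$, say of displacement at most~$b$.

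The characters~$\psi$ with $\|\psi-\chi\|_b<1$ form a neighborhood of~$\chi$; fix one of them. Applying~\eqref{eq:close} to $\psi-\chi$ gives $\psi(\varphi(x))\ge\psi(x)+1$. Hence $\psi\ne0$, and by Lemma~\ref{lem:flow},
\[\psi(\varphi^t(x))\ge\psi(x)+t\qquad\text{for all }t\ge0.\]

To see that $\psi\in\TopS^n(G)$, let $s\in\NN$ and take $\theta\colon P_s^{(n)}\to P_{K_0}^{(n)}$ from Proposition~\ref{prop:scale}. Let $M\ge\max\{b,K\}$ bound the displacement of~$\theta$. Consider a map $\eta\colon\Sph^k\to Y_s^\psi$ with $k<n$, which we may assume is cellular. Then $\theta\circ\eta$ extends to a map $\mu\colon\DD^{k+1}\to P_K^{(n)}$, and $\psi\circ\varphi^j\circ\mu\ge0$ for some $j\in\NN$.

We contract~$\eta$ by moving it along segments to $\theta\circ\eta$, following the flow for time~$j$, and capping off with $\varphi^j\circ\mu$. All points of this null-homotopy lie in~$P_M$ and satisfy $\psi\ge-s-\|\psi\|_M$. By~\eqref{eq:close}, the vertices of their supports satisfy $\psi\ge-s-2\|\psi\|_M$. Thus $Y_s^\psi\into Y_{s'}^\psi$ is $\pi_{<n}$-trivial once $s'\ge M+s+2\|\psi\|_M$, and Lemma~\ref{lem:rips} applies.
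\end{proof}

\section{Co-abelian subgroups}\label{sec:coabelian}

We now combine several flows to prove the main result.

\begin{thm}[Co-abelian subgroups]\label{thm:coabelian}
Let $N$ be a closed normal subgroup of~$G$ with abelian quotient~$Q$. If $\TopS^n(G)$ contains every character vanishing on~$N$, then $N$~is of type~$\mathrm C_n$.
\end{thm}

We assume these hypotheses for the rest of the section. Since $Q$ is a compactly generated locally compact abelian group, it is isomorphic as a topological group to $\ZZ^{m_1}\times\RR^{m_2}\times Q_0$, with $Q_0$~compact \cite[Theorem~24]{Mor77}.

\begin{setup}\label{setup}
We fix the following data.
\begin{itemize}
\item The homomorphism $p\colon G\to Q\to\ZZ^{m_1}\times\RR^{m_2}\subseteq\RR^m$, where $m:=m_1+m_2$. It vanishes on~$N$, and its image spans~$\RR^m$.
\item An arbitrary scale $r\in\NN$.
\item The scale $K\ge r$ given by Proposition~\ref{prop:scale} for the zero character, and the complex $X:=P_K^{(n)}$.
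\end{itemize}
By a \textbf{sphere} we mean a map $\eta\colon\Sph^k\to P_r(N)$ with $k<n$. A \textbf{filling} of~$\eta$ is a map~$\mu$ from~$\DD^{k+1}$ to some~$P_s$, with $s\ge r$, whose restriction to~$\Sph^k$ has image in~$P_r(N)$ and is homotopic to~$\eta$ there. Its \textbf{radius} is $\rad\mu:=\max_y\|p(\mu(y))\|$.
\end{setup}

The constants below may depend on this setup, but never on a sphere or a filling.

\begin{lem}[Returning to~$X$]\label{lem:return}
For every $s\ge r$ there is $\lambda\ge0$ with the following property. If a sphere has a filling~$\nu$ in~$P_s$, then it has a filling~$\mu$ in~$X$ with $\|p(\mu(y))-p(\nu(y))\|\le\lambda$ for all~$y$.
\end{lem}
\begin{proof}
Take $\theta\colon P_s^{(n)}\to X$ from Proposition~\ref{prop:scale}, say of displacement at most~$b$. A simplicial approximation~$\nu'$ of~$\nu$ has image in~$P_s^{(n)}$, since $k+1\le n$. It fills the same sphere, because for $y\in\Sph^k$ the segment from~$\nu(y)$ to~$\nu'(y)$ lies in~$P_r(N)$. As $\theta$ is the identity on~$P_r^{(n)}$, the map $\mu:=\theta\circ\nu'$ fills that sphere too. By~\eqref{eq:close}, we can take $\lambda:=\|p\|_s+\|p\|_b$.
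\end{proof}

\begin{prop}[Contracting a filling]\label{prop:contraction}
There are constants $0\le\kappa<1$ and $\Lambda\ge0$ with the following property. If a sphere has a filling~$\mu$ in~$X$, then it has a filling~$\mu'$ in~$X$ with
\[\rad\mu'\le\kappa\rad\mu+\Lambda.\]
\end{prop}
\begin{proof}
If $m=0$, all radii vanish, so let $m\ge1$.

\emph{Choosing the flows.} For each unit vector $u\in\Sph^{m-1}$, the character $-\langle u,p(\cdot)\rangle$ is nonzero and vanishes on~$N$. Corollary~\ref{cor:raising} gives $K_u\ge K$ and a bounded self-map~$\varphi_u$ of $P_{K_u}^{(n)}\supseteq X$ whose steps $z=p(\varphi_u(x))-p(x)$ all satisfy $\langle u,z\rangle\le-2$. By~\eqref{eq:close}, they also satisfy $\|z\|\le c_u$ for some constant $c_u\ge2$. Consequently $\langle w,z\rangle\le-1$ for all~$w$ in
\[V_u:=\{w\in\Sph^{m-1}\mid\|w-u\|<1/c_u\}.\]

Finitely many of these open sets, say $V_1,\dots,V_l$, cover~$\Sph^{m-1}$. Let $\beta_1,\dots,\beta_l$ be a partition of unity subordinate to this cover. Denote the corresponding maps by $\varphi_1,\dots,\varphi_l$, and the largest of the corresponding constants by~$c$. All steps of~$\varphi_i$ lie in the convex set
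\[Z_i:=\{z\in\RR^m\mid\|z\|\le c\text{ and }\langle w,z\rangle\le-1\text{ for all }w\in V_i\}.\]
Let $s\ge r$ bound the displacements of all the~$\varphi_i$, and let $\lambda$ be the constant of Lemma~\ref{lem:return} for this~$s$. We will show that
\[\kappa:=\sqrt{1-c^{-2}}\qquad\text{and}\qquad\Lambda:=l\lambda\]
have the stated property.

\emph{Running the flows.} Given a filling~$\mu$ in~$X$, write $a(y):=p(\mu(y))$ and define times
\[\tau_i(y):=\frac{\|a(y)\|}{c^2}\;\beta_i\!\left(\frac{a(y)}{\|a(y)\|}\right),\]
with $\tau_i(y):=0$ where $a(y)=0$. These functions are continuous, as $0\le\beta_i\le1$. They vanish on~$\Sph^k$, because $p$ vanishes on~$P_r(N)$.

Starting with $\mu_0:=\mu$, we construct fillings $\mu_1,\dots,\mu_l$ in~$X$ of the same sphere. The times~$\tau_i$ remain those computed from the original~$\mu$. Given~$\mu_{i-1}$, put
\[\nu_i(y):=\varphi_i^{\tau_i(y)}(\mu_{i-1}(y)).\]
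By Lemma~\ref{lem:flow}~(1), this is a continuous map to~$P_s$, however large~$\tau_i$ may be. It agrees with~$\mu_{i-1}$ on~$\Sph^k$, so it is a filling. Let $\mu_i$ be the filling in~$X$ that Lemma~\ref{lem:return} produces from~$\nu_i$. Finally, set $\mu':=\mu_l$.

\emph{Estimating the radius.} Fix $y\in\DD^{k+1}$ and drop it from the notation. By Lemma~\ref{lem:flow}~(2), we have $p(\nu_i)-p(\mu_{i-1})=\tau_iz_i$ for some $z_i\in Z_i$. Moreover, $\|p(\mu_i)-p(\nu_i)\|\le\lambda$. Summing over~$i$ gives
\[\|p(\mu')\|\le\Bigl\|a+\sum_i\tau_iz_i\Bigr\|+\Lambda.\]
If $a=0$, the first term on the right vanishes. Otherwise, put $w:=a/\|a\|$ and $z:=\sum_i\beta_i(w)z_i$. Only indices with $w\in V_i$ contribute to this convex combination, so $\|z\|\le c$ and $\langle w,z\rangle\le-1$. Hence
\[\Bigl\|a+\sum_i\tau_iz_i\Bigr\|^2=\|a\|^2\,\Bigl\|w+\frac z{c^2}\Bigr\|^2\le\|a\|^2\Bigl(1-\frac2{c^2}+\frac1{c^2}\Bigr)=\kappa^2\|a\|^2.\]
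In both cases $\|p(\mu')\|\le\kappa\|a\|+\Lambda\le\kappa\rad\mu+\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coabelian}]
Since $r$ was arbitrary in Setup~\ref{setup}, Lemma~\ref{lem:rips} reduces us to finding~$r'$ such that every sphere is null-homotopic in~$P_{r'}(N)$. Put
\[T:=1+\frac\Lambda{1-\kappa},\qquad A:=\{g\in G\mid\|p(g)\|\le T+\|p\|_K\}.\]
The image of~$A$ in $Q\cong\ZZ^{m_1}\times\RR^{m_2}\times Q_0$ is compact. The map $G\to Q$ is open and the interiors of the balls exhaust~$G$, so $A\subseteq NB_e$ for some $e\in\NN$. Thus there is a function $f\colon A\to N$ that fixes~$N$ pointwise and moves each point by at most~$e$. We take $r':=K+2e$.

Let $\eta$ be a sphere. Its image involves only finitely many vertices, and these span a simplex of~$P_s$ for large~$s$. So $\eta$ has a filling, and by Lemma~\ref{lem:return} it has one in~$X$, say of radius~$R$. After $j$~applications of Proposition~\ref{prop:contraction}, the radius is at most $\kappa^jR+\Lambda/(1-\kappa)$. Therefore $\eta$ has a filling~$\mu$ in~$X$ with $\rad\mu\le T$.

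By~\eqref{eq:close}, the image of~$\mu$ lies in~$P_K(A)$. The simplicial map $P_K(A)\to P_{r'}(N)$ induced by~$f$ is the identity on~$P_r(N)$. Hence $f\circ\mu$ is a disk in~$P_{r'}(N)$ whose boundary is homotopic to~$\eta$ in~$P_r(N)$, and $\eta$ is null-homotopic in~$P_{r'}(N)$.
\end{proof}

\end{document}
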